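\documentclass[aps,pra,reprint,twocolumn,nofootinbib,floatfix]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\col}{\mathsf{d}}
\newcommand{\QC}{\mathrm{QC}}
\newcommand{\Dm}{D_{\min}}
\newcommand{\pe}{\mathrel{+}=}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Reaching and beating the degree bound for syndrome extraction in bicycle codes with a repeated sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A syndrome-extraction round with one CNOT per Tanner edge needs at least
$\Delta$ layers, where $\Delta$ is the Tanner degree. For two-block codes
with weight-three polynomials, Li \emph{et al.} proved that the optimum is
seven when no sum of exponents repeats. Using SAT-generated templates, they
showed that it is six when exactly one sum repeats and its collision
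element has even order and $2$-height at most eight. We prove their
conjecture that even order suffices, in a stronger form: for all odd
weights and all overlap patterns, one collision element of even order gives
depth $\Delta$. The schedule is explicit and the proof uses no computer.
Together with a second construction, this determines the exact depth of
every self-dual abelian two-block code, and of every abelian two-block code
with weight-three polynomials outside one residual class. We then show that
six is not a limit once gates may leave the Tanner graph. Every code with
weight-three polynomials and a repeated sum, the residual class included,
has a five-layer round with one ancilla per check and four couplers per
qubit.
\end{abstract}

\maketitle

\section{Introduction}

Bivariate bicycle (BB) codes~\cite{Bravyi} are a leading candidate for a
low-overhead quantum memory. Such a memory repeats its syndrome-extraction
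circuit indefinitely, so each CNOT layer is paid for in every cycle. If
each check has its own ancilla and each Tanner edge is executed by one
CNOT, a round cannot be shallower than the Tanner degree $\Delta$. For the
weight-six BB codes $\Delta=6$, while the standard circuit has seven
layers. We ask which codes can do without the seventh layer, and whether
six is the end of the matter.

The difficulty is that $X$- and $Z$-type gates on one data qubit do not
commute, which imposes a parity condition on every overlapping pair of
checks~\cite{Conrad,Zhang}. For a two-block code with exponent sets $A$ and
$B$, Nguyen \emph{et al.} met this condition in depth $\Delta$ when $|A|$
or $|B|$ is even and in depth $\Delta+1$ otherwise~\cite{Nguyen}. Li
\emph{et al.} showed that for $|A|=|B|=3$ the optimum depends on the
collisions of the code, that is, on coincidences among the nine sums $s+t$
with $s\in A$, $t\in B$~\cite{Li}. Without a collision it is seven. With
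exactly one collision it is six if the associated group element $\col$ has
even order and $\col\notin512G$, where $G$ is the underlying group. The
second statement rests on templates found by a SAT solver. Li \emph{et al.}
conjectured that even order alone is enough and asked for an analytic
template. They left open the general case of coinciding sums and the depth
of circuits that leave the Tanner graph. Other recent work studies error
propagation at a given depth~\cite{Strikis,Cheng}, or finds six-layer
schedules by search for individual codes, such as two small planar colour
codes~\cite{Zhang,Chu}. Outside the Tanner model, morphing circuits lower
the connectivity of BB codes to five, with six-layer rounds that each
measure half of the weight-six checks~\cite{ST25,ST26}. Other circuits save
couplers or layers by using CXSWAP gates~\cite{Louvre,Yoshida}.

We first prove the conjecture, and remove the restrictions to weight three
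and to a single collision (Theorem~\ref{thm:even}). The schedule is a table
with six rows, read according to an alternating colouring of the cycles of
$\col$. A second schedule handles arithmetic progressions, whose collision
elements may have odd order (Theorem~\ref{thm:ap}). Combined with the lower
bounds of Ref.~\cite{Li}, the two give our main result,
Theorem~\ref{thm:main}. It extends both exact-depth theorems of that paper
to a single criterion, valid for all codes with $|A|=|B|=3$ outside one
class and for self-dual codes of every odd weight. Finally, for $|A|=|B|=3$
any collision yields a five-layer round on the same number of qubits, if
one coupler orbit may lie outside the Tanner graph and the data may move
(Theorem~\ref{thm:five}).

We do not decide the residual class within the Tanner model, and we do not
claim that five layers is optimal. All statements concern CNOT depth, not
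circuit-level distance or logical error rates. The seven codes of
Ref.~\cite{Bravyi} have no collision, so our circuits do not apply to them.

\section{Model and correctness condition}
\label{sec:model}

\paragraph*{Proper schedules.}
Except in Section~\ref{sec:five} we use the model of Ref.~\cite{Li}. Each
$X$-check has an ancilla, prepared in $|+\rangle$, which controls one CNOT
on every qubit of its support. Each $Z$-check has an ancilla, prepared in
$|0\rangle$, which is the target of one CNOT from every qubit of its
support. The ancillas are measured at the end. A \emph{schedule} of depth
$D$ distributes these gates over layers $1,\dots,D$ with no qubit used
twice in a layer. The circuit performs the ideal measurement of all checks
if and only if, for every $X$-check and every $Z$-check, the $X$-gate comes
first on an even number of their shared qubits~\cite{Conrad,Zhang,Li}. Such
a schedule is \emph{proper}, and $\Dm$ denotes the least depth of a proper
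schedule.

\paragraph*{Two-block codes.}
Let $G$ be an abelian group of order $N$, and let $A,B\subset G$ have sizes
$w_A,w_B$. The code $\QC(A,B)$~\cite{KP,LP} has data qubits $L_g,R_g$ and
checks $X_g,Z_g$ for $g\in G$, with supports
\begin{equation}
X_g:\ L_{g+s},\,R_{g+t};\qquad Z_g:\ L_{g-t},\,R_{g-s},
\label{eq:code}
\end{equation}
where $s$ runs over $A$ and $t$ over $B$. We call $s$ or $t$ the
\emph{label} of the edge. Every Tanner vertex has degree $\Delta=w_A+w_B$.
Translating $A$ or $B$, or exchanging them, only renames qubits and checks.
Let $H\le G$ be generated by the differences within $A$ and the differences
within $B$. The Tanner graph is connected exactly when $H=G$.

A \emph{collision} is an unordered pair of distinct $(s,t),(s',t')\in
A\times B$ with $s+t=s'+t'$. Its \emph{collision element} is
$\col=s'-s=t-t'$, which is nonzero and defined up to sign. After
subtracting $s$ from $A$ and $t'$ from $B$ we have
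\begin{equation}
\{0,\col\}\subset A\cap B .
\label{eq:normal}
\end{equation}

We use three known facts, all of which have analytic proofs.
\begin{itemize}
\item[(K1)] $\Delta\le\Dm\le\Delta+1$, and $\Dm=\Delta$ if $w_Aw_B$ is
even~\cite{Nguyen}.
\item[(K2)] $\Dm>\Delta$ if $|H|\,w_Aw_B$ is odd
(Theorem~1 of Ref.~\cite{Li}, in its two-block form).
\item[(K3)] $\Dm=7$ if $w_A=w_B=3$ and there is no collision
(Theorem~2 of Ref.~\cite{Li}).
\end{itemize}

\paragraph*{Squares and defects.}
Write $XL_s(g)$ and $XR_t(g)$ for the layers of the edges from $X_g$ to
$L_{g+s}$ and $R_{g+t}$. Write $ZL_t(g)$ and $ZR_s(g)$ for those from $Z_g$
to $L_{g-t}$ and $R_{g-s}$. The \emph{square} $(g;s,t)$ is the four-cycle
$X_g,L_{g+s},Z_{g'},R_{g+t}$ with $g'=g+s+t$. Its two orientations are
\begin{equation}
\begin{aligned}
o_L&=\ind[XL_s(g)<ZL_t(g')],\\
o_R&=\ind[XR_t(g)<ZR_s(g')],
\end{aligned}
\label{eq:orient}
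\end{equation}
and it is a \emph{defect} if $o_L\ne o_R$. Each qubit shared by $X_g$ and
$Z_{g'}$ lies in exactly one square joining these two checks. Hence a
schedule is proper if and only if every pair $(X_g,Z_{g'})$ is joined by an
even number of defects.

\paragraph*{Padding.}
If $\QC(A,B)$ has a proper schedule of depth $D$, then the code obtained by
adding two new elements to $A$, or two to $B$, has one of depth $D+2$
(Methods). This is the sandwich construction of Ref.~\cite{Nguyen}, applied
around an arbitrary proper schedule. To reach depth $\Delta$ for odd
weights, it therefore suffices to reach depth six for one choice of three
elements of $A$ and three of $B$.

\section{Results}

\subsection{One collision of even order}

\begin{theorem}[even collision]
\label{thm:even}
Let $w_A$ and $w_B$ be odd. If some collision element of $\QC(A,B)$ has
even order, then $\Dm=w_A+w_B$.
\end{theorem}

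A collision forces $w_A,w_B\ge3$. By Eq.~\eqref{eq:normal} and padding we
may take $A=\{0,\col,a\}$ and $B=\{0,\col,b\}$, with no assumption about
further collisions. The cycles of $g\mapsto g+\col$ have even length, so
there is a map $p:G\to\{0,1\}$ with
\begin{equation}
p(g+\col)=1-p(g).
\label{eq:p}
\end{equation}
It need not be a homomorphism.

Call the pair $L_h,R_h$ \emph{site} $h$. Call an edge \emph{inner} if its
label is $0$ or $\col$, and \emph{outer} otherwise. The four inner edges of
$X_g$ cover the sites $g$ and $g+\col$, and those of $Z_g$ cover the sites
$g$ and $g-\col$. A site with $p(h)=0$ is declared \emph{early} for
$X$-checks and \emph{late} for $Z$-checks, and a site with $p(h)=1$ the
reverse. By Eq.~\eqref{eq:p}, the inner edges of each check cover one early
and one late site. Give each check a \emph{phase}
\begin{equation}
i(X_g)=p(g),\qquad i(Z_g)=1-p(g-a-b),
\label{eq:phase}
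\end{equation}
and assign layers by Table~\ref{tab:even}. The placement of the outer edges
is suggested by the period-two template in Supplementary Section~S5 of
Ref.~\cite{Li}.

\begin{table}[tbp]
\caption{\textbf{The schedule of Theorem~\ref{thm:even}.} Layers of the six
edges of a check of either type, by its phase $i$.}
\label{tab:even}
\begin{ruledtabular}
\begin{tabular}{lcc}
edge & $i=0$ & $i=1$\\
\colrule
inner $L$-edge, early site & 3 & 4\\
inner $R$-edge, early site & 2 & 1\\
inner $L$-edge, late site & 6 & 5\\
inner $R$-edge, late site & 4 & 3\\
outer $L$-edge & 1 & 2\\
outer $R$-edge & 5 & 6\\
\end{tabular}
\end{ruledtabular}
\end{table}

We first check that no qubit is used twice in a layer. Each column of the
table is a permutation of $1,\dots,6$, which settles the ancillas. The
inner edges at site $h$ come from $X_h,X_{h-\col}$ and from
$Z_h,Z_{h+\col}$, and within each of these two pairs the phases are
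opposite. The pair for which $h$ is early uses layers $\{3,4\}$ on $L_h$
and $\{1,2\}$ on $R_h$. The other pair uses $\{5,6\}$ on $L_h$ and
$\{3,4\}$ on $R_h$. The outer edges at $L_h$ come from $X_{h-a}$ and
$Z_{h+b}$, whose phases are $p(h-a)$ and $1-p(h-a)$, so they fill layers
$\{1,2\}$. Those at $R_h$ come from $X_{h-b}$ and $Z_{h+a}$, whose phases
are $p(h-b)$ and $1-p(h-b)$, so they fill $\{5,6\}$.

Now we find the defects. On an $L$-qubit the outer edges precede all inner
edges, and on an $R$-qubit they follow them. Among the inner edges, on both
qubits of site $h$, the $X$-edges precede the $Z$-edges if $p(h)=0$ and
follow them if $p(h)=1$. In the square $(g;a,b)$ the two checks have
opposite phases, so on both qubits the $X$-edge is first exactly when
$p(g)=0$. For $s,t\in\{0,\col\}$ the orientations are therefore
\begin{equation}
\begin{array}{c|cc}
\text{square} & o_L & o_R\\ \hline
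(g;s,t) & 1-p(g+s) & 1-p(g+t)\\
(g;a,t) & 1 & 1\\
(g;s,b) & 0 & 0\\
(g;a,b) & 1-p(g) & 1-p(g)
\end{array}
\label{eq:signs}
\end{equation}
The only defects are $(g;0,\col)$ and $(g;\col,0)$, and both join $X_g$ to
$Z_{g+\col}$. The schedule is thus proper, which proves
Theorem~\ref{thm:even}.

For weight three and a single collision, this is the conjecture of
Ref.~\cite{Li}. It also gives the analytic template requested there. On
$\mathbb{Z}_q$ with $q=2^j$ and $\col=q/2$, take $p(c)=\lfloor2c/q\rfloor$
for $0\le c<q$. The verification above uses only the labels of the edges,
so it applies for every $j$ and all $a,b\in\mathbb{Z}_q$.

\subsection{Exact depth}

When all collision elements have odd order, no map $p$ exists. Two
collisions with the same element can take its place.

\begin{theorem}[progression]
\label{thm:ap}
Let $w_A$ and $w_B$ be odd. Suppose that $A$ contains three distinct
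elements $0,\col,2\col$ and that $B$ contains $0,\col,b$, where $b$ has
even order in $G/\langle\col\rangle$. Then $\Dm=w_A+w_B$.
\end{theorem}

The schedule is given in Table~\ref{tab:ap}. It is constant on the cosets
of $\langle\col\rangle$ and alternates between two patterns along $b$. An
$X$-check of the first kind lies in no defect. One of the second kind lies
in four, which cancel in pairs through the two collisions (Methods).

\begin{table}[tbp]
\caption{\textbf{The schedule of Theorem~\ref{thm:ap}.} The class $c(g)$ of
$X_g$ and $Z_g$ satisfies $c(g+\col)=c(g)$ and $c(g+b)=1-c(g)$.}
\label{tab:ap}
\begin{ruledtabular}
\begin{tabular}{lccc}
edge type & labels & $c=0$ & $c=1$\\
\colrule
$XL$ & $(0,\col,2\col)$ & $(2,4,5)$ & $(1,2,5)$\\
$XR$ & $(0,\col,b)$ & $(1,6,3)$ & $(4,6,3)$\\
$ZL$ & $(0,\col,b)$ & $(6,1,3)$ & $(6,4,3)$\\
$ZR$ & $(0,\col,2\col)$ & $(4,5,2)$ & $(5,1,2)$\\
\end{tabular}
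\end{ruledtabular}
\end{table}

Call a code with $w_A=w_B=3$ \emph{residual} if it has exactly one
collision, the collision element has odd order, and $|H|$ is even. Call
$\QC(A,B)$ \emph{self-dual} if $B$ is a translate of $-A$, in which case
the $X$- and $Z$-checks have the same supports.

\begin{theorem}[exact depth]
\label{thm:main}
Let $\QC(A,B)$ be either a non-residual code with $w_A=w_B=3$, or a
self-dual code of odd weight $w_A=w_B$. Then $\Dm=\Delta$ if the code has a
collision and $|H|$ is even, and $\Dm=\Delta+1$ otherwise.
\end{theorem}

Consider a self-dual code first, and translate so that $B=-A$. For distinct
$s,s'\in A$ the identity $s+(-s)=s'+(-s')$ is a collision with element
$s'-s$. Hence $H$ is generated by collision elements. If $|H|$ is even, one
of them has even order, since elements of odd order generate a subgroup of
odd order. Theorem~\ref{thm:even} then gives $\Dm=\Delta$. If $|H|$ is odd,
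(K1) and (K2) give $\Dm=\Delta+1$.

Now let $w_A=w_B=3$. If there is no collision or $|H|$ is odd, then $\Dm=7$
by (K1)--(K3). Otherwise, by Theorem~\ref{thm:even}, we may assume that all
collision elements have odd order. They then generate a subgroup $K$ of odd
order. Since the code is not residual, it has at least two collisions.

Each collision singles out a two-element subset of $A$ and one of $B$, both
with difference $\pm\col$. Two collisions cannot single out the same pair
of subsets, because $s+t=s'+t'$ and $s+t'=s'+t$ together give $2\col=0$.
After exchanging $A$ and $B$ if necessary, two different subsets of $A$
therefore occur. Since $|A|=3$, all differences within $A$ then lie in $K$.
If two different subsets of $B$ also occurred, we would have $H=K$,
contrary to $|H|$ being even. So all collisions use one subset of $B$,
which we translate to $\{0,\col\}$. The two subsets of $A$ then both have
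difference $\pm\col$ and share an element. Up to translation,
\[
A=\{0,\col,2\col\},\qquad B=\{0,\col,b\}.
\]
Here $H=\langle\col,b\rangle$ has even order and $\langle\col\rangle$ has
odd order, so $b$ has even order in $G/\langle\col\rangle$.
Theorem~\ref{thm:ap} gives $\Dm=6$ and completes the proof.

For example, the hexagonal colour code~\cite{Bombin} on a torus is the
self-dual code with $A=\{(0,0),(1,0),(0,1)\}$ over
$\mathbb{Z}_\ell\times\mathbb{Z}_m$, where $3$ divides $\ell$ and $m$. Its
minimum depth is six if $\ell m$ is even and seven if $\ell m$ is odd.

Theorem~\ref{thm:main} also accounts for the solver sweep of Ref.~\cite{Li}
over groups of even order at most eight. Nine sums in such a group always
collide, and no code is residual: a $2$-group has no nonzero element of odd
order, and nine sums in $\mathbb{Z}_6$ give at least three collisions. With
$0\in A\cap B$, the only code with $|H|$ odd is $A=B=\{0,2,4\}$ in
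$\mathbb{Z}_6$. This is the single exception among the $1441$ instances
reported there.

\subsection{Five layers outside the Tanner graph}
\label{sec:five}

We keep one ancilla per check and a single measurement step at the end of
the round, but now allow a CNOT between any two qubits.

\begin{theorem}[five layers]
\label{thm:five}
Let $w_A=w_B=3$ and let $\QC(A,B)$ have a collision, of any order. Then all
checks can be measured in five layers of CNOT gates on a coupler graph of
degree four. The round implements the ideal measurement up to a Pauli
correction fixed by the outcomes, and leaves the data on the qubits that
began as ancillas. The same layers in reverse order measure all checks
again, in the same sense, and return the data to their original qubits.
\end{theorem}

Take $A=\{0,\col,a\}$ and $B=\{0,\col,b\}$. Identify these sets with the
elements
\[
A=1+u+\alpha,\qquad B=1+u+\beta
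\]
of the group ring $\F[G]$, where $u=x^{\col}$, $\alpha=x^a$ and
$\beta=x^b$. Let $X,L,R,Z$ denote the four registers of $N$ qubits, and
write their computational-basis contents as $y,l,r,z\in\F[G]$. By
Eq.~\eqref{eq:code}, the product of the $X$-checks selected by $y$ adds
$(Ay,By)$ to $(l,r)$, and the $Z$-syndrome is $Bl+Ar$. The instruction
$Q\pe x^hP$ stands for the $N$ CNOTs from $P_g$ to $Q_{g+h}$.

\begin{table}[tbp]
\caption{\textbf{The round of Theorem~\ref{thm:five}.} Register $X$ starts
in $|+\rangle$ and register $Z$ in $|0\rangle$. Afterwards $L$ is measured
in the $X$ basis and $R$ in the $Z$ basis.}
\label{tab:five}
\begin{ruledtabular}
\begin{tabular}{cll}
layer & \multicolumn{2}{c}{gates}\\
\colrule
1 & $Z\pe L$ & $R\pe\beta X$\\
2 & $L\pe X$ & $Z\pe R$\\
3 & $L\pe uX$ & $R\pe\alpha^{-1}Z$\\
4 & $X\pe\alpha^{-1}L$ & $R\pe\alpha^{-1}uZ$\\
5 & $Z\pe L$ & $R\pe\beta X$\\
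\end{tabular}
\end{ruledtabular}
\end{table}

The circuit is given in Table~\ref{tab:five}. The two instructions in each
layer act on disjoint registers. Put $l'=l+Ay$ and $r'=r+By$. The final
contents of the registers are
\begin{equation}
\begin{aligned}
X&=\alpha^{-1}l', & L&=l'+\alpha y,\\
Z&=r'+z, & R&=\alpha^{-1}\bigl(Bl+Ar+(1+u)z\bigr)
\end{aligned}
\label{eq:map}
\end{equation}
(Methods). For $z=0$, the registers $X$ and $Z$ now hold the data and $R$
holds the $Z$-syndrome. Measuring $L$ in the $X$ basis gives the
$X$-syndrome. Methods derives the measurement operators for both directions
of the circuit.

Layers 1 and 5 use the same couplers. In all, $X_g$ is coupled to
$L_g,L_{g+\col},L_{g+a},R_{g+b}$, and $Z_g$ to
$L_g,R_g,R_{g-a},R_{g+\col-a}$. Every qubit therefore has four couplers.
Only the orbit $Z_g$--$R_{g+\col-a}$ can lie outside the Tanner graph. The
round has $10N$ CNOTs instead of $12N$.

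The saving has a simple origin. For $a\ne b$, the layer $R\pe L$ maps the
code to the weight-five code with polynomials $A$ and $A+B=\alpha+\beta$,
which has a five-layer schedule by (K1). The two conjugating layers can be
absorbed into the gates next to ancilla preparation and measurement. The
idea of rewriting those gates so that data and ancillas trade places, and
of alternating a round with its time reverse, is due to McEwen, Bacon and
Gidney~\cite{MBG}; see also Refs.~\cite{ST25,ST26}.

If a CNOT followed by a SWAP on the same pair counts as one gate, the data
need not move. Append a SWAP to $Z\pe R$ in layer 2 and to
$X\pe\alpha^{-1}L$ in layer 4, and redirect the later gates and the
measurements accordingly. This changes the coupler graph but not the depth.

\subsection{The remaining regime}

Among codes with weight-three polynomials, only the residual ones are left
undecided in the Tanner model. Table~\ref{tab:even} needs the colouring
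\eqref{eq:p} and Table~\ref{tab:ap} needs a second collision, so neither
applies to them. The class cannot simply be added to
Theorem~\ref{thm:main}, because Ref.~\cite{Li} reports both outcomes in it:
a $[[72,8,6]]$ code over $\mathbb{Z}_{36}$ has a six-layer schedule, while
six other instances have certified refutations. A criterion must therefore
use more than the number of collisions and the parities of $|H|$ and of the
order of $\col$.

Theorem~\ref{thm:five} does not see these distinctions. It covers every
residual code, and also the codes with a collision and $|H|$ odd. For
instance, the $[[90,12,6]]$ code of Ref.~\cite{Li} over $\mathbb{Z}_{45}$,
with $A=\{0,12,33\}$ and $B=\{0,24,39\}$, has the collision $12+0=33+24$.
It needs seven layers in the Tanner model by (K2), and has a five-layer
round by Theorem~\ref{thm:five}.

\section{Discussion}

For weight-three polynomials and at least two collisions, the parity of
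$|H|$ is the only obstruction to the degree bound. The same is true for
self-dual codes of any odd weight. The $2$-height of the collision element
plays no role. It entered earlier work because the schedules were sought as
pullbacks along homomorphisms, whereas Table~\ref{tab:even} needs only an
alternating colouring of each cycle of $\col$.

For the same reason, Theorem~\ref{thm:even} uses little commutativity. Let
$G$ be any finite group, with $X_g$ acting on $L_{sg},R_{gt}$ and $Z_g$ on
$L_{gt^{-1}},R_{s^{-1}g}$. If $A$ and $B$ have odd size and both contain
the identity and a central element $\col$ of even order, the proof goes
through with $i(Z_g)=1-p(a^{-1}gb^{-1})$.

Three questions remain. The first is a criterion for the residual class,
and more generally for higher odd weights when all collision elements have
odd order. The second is the circuit-level distance of the new rounds. It
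may be lower than that of a good seven-layer schedule, particularly for the
five-layer round, which passes through a code of weight five. The third is
whether circuits outside the Tanner graph can reach six layers for codes
without a collision, such as the $[[144,12,12]]$ code.
Theorem~\ref{thm:five} shows that a lower bound for such circuits cannot
rest on the check weight alone.

\section{Methods}

\paragraph*{Proof of padding.}
By the symmetry between the blocks it suffices to add two elements $s,s'$
to $A$. Move the old gates to layers $2,\dots,D+1$ and set
\[
XL_s=ZR_{s'}=1,\qquad XL_{s'}=ZR_s=D+2
\]
for all checks. Each new layer consists of a perfect matching between $X$
and $L$ and one between $Z$ and $R$, so no qubit is used twice. The old
squares keep their orientations. By Eq.~\eqref{eq:orient}, every square
$(g;s,t)$ has $o_L=o_R=1$ and every square $(g;s',t)$ has $o_L=o_R=0$. The
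set of defects is unchanged. \hfill$\square$

\paragraph*{Proof of Theorem~\ref{thm:ap}.}
By padding, assume $A=\{0,\col,2\col\}$ and $B=\{0,\col,b\}$. Translation
by $b$ splits $G/\langle\col\rangle$ into cycles of even length. Colouring
each cycle alternately gives the class function $c$ of Table~\ref{tab:ap}.

In each class, the $XL$ and $ZR$ entries use the same three layers, and the
$XR$ and $ZL$ entries use the other three. So each check uses all six
layers. An edge with a label other than $b$ joins a check to a data qubit
whose index has the same class. Edges with label $b$ lie in layer 3 in both
classes. So each data qubit also uses all six layers.

In the square $(g;s,t)$, the $Z$-check has class $c(g)$ if
$t\in\{0,\col\}$, and class $1-c(g)$ if $t=b$. Listing the values for
$s=0,\col,2\col$ in order, Eq.~\eqref{eq:orient} gives
\[
\begin{array}{c|cc|cc}
 & \multicolumn{2}{c|}{c(g)=0} & \multicolumn{2}{c}{c(g)=1}\\
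t & o_L & o_R & o_L & o_R\\ \hline
0 & 111 & 111 & 111 & 100\\
\col & 000 & 000 & 110 & 000\\
b & 100 & 100 & 110 & 110
\end{array}
\]
There are no defects for $c(g)=0$. For $c(g)=1$, the defects $(g;\col,0)$
and $(g;0,\col)$ join $X_g$ to $Z_{g+\col}$, and the defects $(g;2\col,0)$
and $(g;\col,\col)$ join it to $Z_{g+2\col}$. The schedule is proper.
\hfill$\square$

\paragraph*{Proof of Eq.~\eqref{eq:map}.}
Layer 1 gives $Z=z+l$ and $R=r+\beta y$. Layer 2 gives $L=l+y$ and $Z=v$,
where $v=z+l+r+\beta y$. After layer 3,
\[
L=l+(1+u)y=l'+\alpha y,\qquad R=r+\beta y+\alpha^{-1}v .
\]
After layer 4,
\[
X=\alpha^{-1}l',\qquad R=r+\beta y+\alpha^{-1}(1+u)v .
\]
Layer 5 gives $Z=v+l+(1+u)y=r'+z$ and
\begin{align*}
\alpha R&=\alpha r+\alpha\beta y+(1+u)v+\beta(l+Ay)\\
&=Bl+Ar+(1+u)z+\beta(\alpha+1+u+A)y .
\end{align*}
The last term vanishes because $A=1+u+\alpha$. \hfill$\square$

\paragraph*{Proof of Theorem~\ref{thm:five}.}
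Let $\Pi^Z_\zeta$ be the projector onto $Z$-syndrome $\zeta$. The projector
onto $X$-syndrome $\xi$ acts as
\[
\Pi^X_\xi|l,r\rangle
=2^{-N}\sum_y(-1)^{\xi\cdot y}\,|l+Ay,\,r+By\rangle ,
\]
where the dot denotes the inner product of coefficient vectors.

In the forward round, $z=0$ and $y$ is in uniform superposition. Let $\mu$
be the outcome of measuring $L$ and $\nu$ that of measuring $R$. Read the
output data qubit $L_h$ from $X_{h-a}$, and $R_h$ from $Z_h$. By
Eq.~\eqref{eq:map}, the measurement operator sends $|l,r\rangle$ to
\[
2^{-N}\,\ind[Bl+Ar=\alpha\nu]
\sum_y(-1)^{\mu\cdot l'+\mu\cdot\alpha y}\,|l',r'\rangle .
\]
Since $\mu\cdot\alpha y=(\alpha^{-1}\mu)\cdot y$, this operator is
$\Pi^X_{\alpha^{-1}\mu}\Pi^Z_{\alpha\nu}$ followed by a Pauli $Z$ on each
data qubit $L_h$ with $\mu_h=1$.

For the reverse round, the data $(l_0,r_0)$ start as $X=\alpha^{-1}l_0$ and
$Z=r_0$. Prepare $L$ in $|+\rangle$, with basis value $\eta$, and $R$ in
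$|0\rangle$. Each layer is its own inverse, so the reversed circuit inverts
Eq.~\eqref{eq:map}. Its output $(y,l,r,z)$ thus satisfies
\[
y=\alpha^{-1}(\eta+l_0),\quad l=l_0+Ay,\quad r=r_0+By+z,
\]
together with
\[
0=Bl+Ar+(1+u)z=Bl_0+Ar_0+\alpha z .
\]
For fixed $l_0$, the value $y$ runs once over $\F[G]$ as $\eta$ does.
Measure register $X$ in the $X$ basis with outcome $\mu$, and register $Z$
in the $Z$ basis with outcome $\nu$. The measurement operator is then
$\Pi^X_\mu\Pi^Z_{\alpha\nu}$ followed by a Pauli $X$ on each $R_h$ with
$\nu_h=1$, and the data are back in $L$ and $R$. The depth and the couplers
were counted in Section~\ref{sec:five}. \hfill$\square$

\section*{Data availability}
No data or code were generated. The solver results mentioned are those of
Ref.~\cite{Li}, and no proof here depends on them.

\end{document}
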